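# Ind-Coherent Sheaves as Descent Data for Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modules over commutative rings descend along every pure ring map. We prove that right bounded complexes do as well, and we compute the descent data for unbounded complexes, which need not be effective. On affine schemes of finite type over any field, the stack associated to quasicoherent complexes in the pure topology turns out to be that of ind-coherent sheaves. Without finiteness assumptions, the corresponding statement holds precisely in characteristic zero.

**Contents.** Introduction. 1. Complexes in families. 2. Descent. 3. Regularising maps. 4. Arbitrary rings.

## Introduction

Let $B^\bullet$ be a cosimplicial commutative ring. The categories of chain complexes over the rings $B^n$, with their projective model structures, form a Quillen presheaf $\mathbf{Mod}_B\to\Delta$. A *descent datum* is a section $S$ of this family for which all maps $B^m\otimes^{\mathbb L}_{B^n}S(n)\to S(m)$ are quasi-isomorphisms. The strictification theorem, formulated by Hirschowitz and Simpson [13] in order to glue complexes and proved in general by Balzin [4, Proposition 3 and §3.4], identifies the $\infty$-localisation of the category of descent data with a limit of derived categories:
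$$\mathrm{Desc}(B^\bullet):=L\,\mathsf{Sect}_{\mathbb L cart}(\Delta,\mathbf{Mod}_B)\simeq\varprojlim\nolimits_\Delta\mathcal D(B^n).$$
A coaugmentation $A\to B^\bullet$ *satisfies descent* if $\mathcal D(A)\to\mathrm{Desc}(B^\bullet)$ is an equivalence. Strictification does not say when this happens, nor what $\mathrm{Desc}(B^\bullet)$ is otherwise.

For modules, the first question has a definitive answer, due to Olivier [25], see also [1]. Modules descend along the Amitsur complex $B^n=B^{\otimes_A(n+1)}$ exactly when $A\to B$ is *pure*, that is, universally injective. Pure maps define the finest topology on affine schemes, among those generated by finite families, for which the structure presheaf is a sheaf. For complexes, descent is known along flat hypercovers [28], [21, §D.6.3]. We consider the remaining problem: to compute the descent data along all pure hypercovers, and to find the stack associated to complexes in the pure topology.

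### Descent along pure maps

Olivier's theorem fails for unbounded complexes. Take a field $k$ and the pure inclusion $A=k[x^2,xy,y^2]\subset B=k[x,y]$. A matrix factorisation of the equation of the cone gives a periodic acyclic complex $P$ of free $A$-modules, whose differentials vanish at the vertex. Since $B$ is regular, $P\otimes_AB$ is K-flat, so the complexes $P\otimes_AB^n$ form a descent datum. This datum is nonzero, but its global sections are given by $P$, which is zero in $\mathcal D(A)$.

The example suggests enlarging $\mathcal D(A)$ to the $\infty$-category $\mathcal K(A)$ of *all* complexes of projective $A$-modules, up to chain homotopy. The following is Theorem 2.1 of the main text.

**Theorem 1.** *The functor $\mathcal K$ is a stack for the pure topology, and so are its subfunctors of right bounded and of perfect objects of $\mathcal D$. For every pure hypercover $A\to B^\bullet$,*
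$$\mathrm{Desc}(B^\bullet)\simeq\{P\in\mathcal K(A)\ :\ P\otimes_AB^0\text{ is K-flat over }B^0\}.$$

### The associated stack

If $A$ is finitely generated over a field, then $\mathcal K(A)$ is the category $\mathrm{IndCoh}(\operatorname{Spec}A)$ of ind-coherent sheaves [12, 16, 17]. Our main result, Theorem 3.1, recovers this category from quasicoherent complexes by descent alone, whatever the singularities of $A$.

**Theorem 2.** *Let $k$ be any field. Every finitely generated $k$-algebra $A$ admits a pure map to a finitely generated $k$-algebra whose Amitsur complex $B^\bullet$ satisfies*
$$\mathrm{Desc}(B^\bullet)\simeq\mathrm{IndCoh}(\operatorname{Spec}A).$$
*On the pure site of affine $k$-schemes of finite type, the stack associated to $\mathcal D$ is $\mathcal K=\mathrm{IndCoh}$.*

In particular, Olivier's theorem holds for unbounded complexes over such an $A$ if and only if $A$ is regular (Corollary 3.9). Once finiteness is dropped, the answer depends on the characteristic (Theorem 4.1).

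**Theorem 3.** *Let $k$ be a commutative ring. On the pure site of all affine $k$-schemes, $\mathcal K$ is the stack associated to $\mathcal D$ if and only if $k$ is a $\mathbb Q$-algebra.*

In view of Theorem 1, the task is to make complexes of free modules K-flat by a pure base change. In characteristic zero we factor their differentials generically, and obtain purity from classical invariant theory. For finitely generated algebras in characteristic $p$ we start from Frobenius, which is usually not pure, and deform it to a pure map by a Rees construction. The negative half of Theorem 3 comes from the classes of Friedlander and Suslin [11]. We do not know whether Theorem 2 extends to finitely generated algebras over $\mathbb Z$.

Non-flat descent theorems for derived categories were proved by Balmer [3], Mathew [23] and Bhatt–Scholze [5], and for ind-coherent sheaves by Gaitsgory [12]. They all use *derived* tensor powers of $B$, for which the map in the example above does satisfy descent. Our rings and tensor powers are the ordinary ones. The closest precedent to Theorem 2 that we know is infinitesimal: in [22, §3.4], Lurie introduces ind-coherent sheaves over Artinian algebras to repair the failure of modules to glue along nilpotent extensions. The fact that $\mathcal K(A)=\mathcal D(A)$ characterises regular Noetherian rings is due to Iacob and Iyengar [15].

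### Organisation of the paper

Section 1 places $\mathcal D$ and $\mathcal K$ inside a second Quillen presheaf, that of pure derived categories. Section 2 proves Theorem 1. Section 3 constructs the pure maps required for Theorem 2 and for the positive half of Theorem 3. Section 4 gives the counterexample in characteristic $p$.

## 1. Complexes in families

All rings are commutative, complexes are graded homologically, and tensor products are underived. Given a ring map $A\to B$, we write $X_B=X\otimes_AB$. We enlarge the universe when forming sheaves.

### 1.1 The pure topology

**Definition 1.1.** A ring map $A\to B$ is *pure* if $M\to M_B$ is injective for every $A$-module $M$. A functor from $A$-modules to abelian groups is *finitary* if it is additive and commutes with filtered colimits.

Faithfully flat maps are pure, and so are maps with an $A$-linear retraction. Pure maps are stable under composition, base change and filtered colimits, so any tensor product of pure $A$-algebras is pure. If a composite $A\to B\to C$ is pure, then so is $A\to B$.

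**Lemma 1.2.** *If $A\to B$ is pure and $T$ is finitary, then $T(M)\to T(M_B)$ is injective for every $M$.*

**Proof.** A pure monomorphism is a filtered colimit of split monomorphisms of modules $A\to V_i$, see [1, §2]. Each map $T(M)\to T(M\otimes V_i)$ is split injective. ∎

Let $\mathcal A$ denote either the category of all algebras over a ring $k$, or that of finitely generated algebras over a field $k$.

**Definition 1.3.** The *pure topology* on $\mathcal A^{\mathsf{op}}$ is generated by the finite families $\{A\to B_i\}$ such that $A\to\prod B_i$ is pure. A *pure hypercover* of $A$ is a cosimplicial or semicosimplicial $A$-algebra whose latching maps, formed in $A$-algebras, are pure. A *stack* is a hypercomplete sheaf $\mathcal A\to\mathbf{Cat}_\infty$.

By [21, Propositions A.3.3.1 and A.5.7.2], a functor is a sheaf if and only if it preserves finite products and sends Amitsur complexes of pure maps to limit diagrams. It is a stack if and only if it does the same for all pure hypercovers.

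**Lemma 1.4.** *If $A\to B^\bullet$ is a pure hypercover and $T$ is finitary, then $0\to T(A)\to T(B^0)\to T(B^1)\to\cdots$ is exact.*

**Proof.** Suppose first that $B^\bullet$ is the Amitsur complex of $A\to B$. The cohomology groups of
$$0\to T(M)\to T(M\otimes B^0)\to T(M\otimes B^1)\to\cdots$$
are finitary functors of $M$. They vanish for $M=B$, because there is an extra codegeneracy. By Lemma 1.2 they vanish for $M=A$.

Applying this over every $A$-algebra, we see that the Eilenberg–MacLane spaces $A'\mapsto K(T(A'),n)$ form a sheaf on $A$-algebras. This sheaf is truncated, hence hypercomplete. Since $n$ is arbitrary, the general case follows. ∎

### 1.2 Flatness conditions

A map of complexes $f$ is a *pure quasi-isomorphism* if $f\otimes N$ is a quasi-isomorphism for every module $N$. Then $f\otimes C$ is a quasi-isomorphism for every complex $C$, since $C$ is a filtered union of bounded subcomplexes.

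Pure quasi-isomorphisms are the weak equivalences of a model structure on complexes of $A$-modules, whose fibrations are the degreewise pure epimorphisms [8, §5.3]. Its localisation $\mathcal P(A)$ is the *pure derived category*. It is stable, and its products are computed degreewise. Base change and restriction of scalars form a Quillen pair, and both preserve all weak equivalences. We obtain a second Quillen presheaf, and a functor $\mathcal P:\mathcal A\to\mathbf{Cat}_\infty$.

**Definition 1.5.** A complex $X$ is *K-flat* if $X\otimes C$ is acyclic for every acyclic complex $C$. It is *weakly flat* if this holds for every short exact sequence $C$, and hence for every bounded acyclic $C$. We define $\mathcal K(A)\subset\mathcal P(A)$ to be the full subcategory of weakly flat complexes.

Both conditions define thick subcategories of $\mathcal P(A)$. Both are preserved by base change, since $X_B\otimes_BC=X\otimes_AC$. A complex of flat modules is weakly flat. Proposition 1.9 will reconcile this definition of $\mathcal K(A)$ with that of the introduction.

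**Lemma 1.6.** *Projective cofibrant replacement identifies $\mathcal D(A)$, naturally in $A$, with the full subcategory of K-flat complexes in $\mathcal P(A)$. Moreover, choosing a projective resolution $F\to N$ of each module $N$, the following conditions on a complex $X$ are equivalent:*

1. *$X$ is K-flat,*
2. *$X\otimes F\to X\otimes N$ is a quasi-isomorphism for every $N$,*
3. *$X$ is weakly flat, and $X\otimes F\to X\otimes N$ is surjective on homology for every $N$.*

*In particular, $\mathcal K(A)=\mathcal D(A)$ if $A$ has finite global dimension.*

**Proof.** The identity functor is left Quillen from the projective to the pure model structure, and commutes with base change. All objects are fibrant, so the derived unit is an equivalence and $\mathcal D(A)\to\mathcal P(A)$ is fully faithful. Its image consists of K-flat complexes.

Clearly (1) implies (2) and (3). Assume (2), and let $Q\to X$ be a projective cofibrant replacement. Then
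$$Q\otimes N\simeq Q\otimes F\simeq X\otimes F\simeq X\otimes N.$$
Thus $X$ lies in the image of $\mathcal D(A)$, and is K-flat.

Assume (3), and let $C=(\cdots\to F_0\to N)$, with $N$ in degree $-1$. We show that $X\otimes C$ is acyclic. Let $N_j\subset C_{j-1}$ be the image of $F_j$. A cycle of $X\otimes C$ lies in $X\otimes(F_{j-1}\to\cdots\to N)$ for some $j$. By weak flatness, its class comes from $X\otimes N_j[j-1]$. Condition (3) for $N_j$ says that this class already vanishes in $X\otimes(\cdots\to F_j\to N_j)$. This proves (2). ∎

Call a complex $W$ *of finite type* if it consists of finitely generated free modules and vanishes in negative degrees. Write $W^\vee$ for its dual. The next lemma is close to the criteria of [9].

**Lemma 1.7.** *Let $W$ be of finite type, with $W^\vee$ K-flat, and let $F\to N$ be a free resolution. Any chain map $W\to N$ lifts to a chain map $W\to F$ that vanishes in large degrees. It therefore factors through a bounded complex of finite type.*

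**Proof.** The $0$-cycles of $W^\vee\otimes N$ are the chain maps $W\to N$. Those of $W^\vee\otimes F$ are the chain maps $W\to F$ with finitely many nonzero components. A surjective quasi-isomorphism is surjective on cycles, which gives the lift. Its image lies in a subcomplex spanned by finitely many basis elements of $F$. ∎

**Lemma 1.8.** *Let $X$ be weakly flat, $N$ a finitely presented module, and $z$ a $0$-cycle of $X\otimes N$. There exist a complex $W$ of finite type and chain maps $\epsilon:W\to N$ and $W^\vee\to X$ such that $z$ is the image of $\epsilon\in W^\vee\otimes N$.*

**Proof.** Choose a surjection $W_0\to N$ from a finitely generated free module, with kernel $Z$. The map $X\otimes(Z\to W_0)\to X\otimes N$ is a surjective quasi-isomorphism, so $z$ lifts to a cycle. Write $Z$ as a filtered colimit of finitely presented modules. The lift then comes from a cycle $(x_0,z_1)$ of $X\otimes(N_1\to W_0)$, for some map $N_1\to Z$ with $N_1$ finitely presented.

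The component $z_1\in X_{-1}\otimes N_1$ is a cycle, and we repeat the construction with it. This produces a complex $W$, with differentials $W_{i+1}\twoheadrightarrow N_{i+1}\to W_i$, and elements $x_i\in X_{-i}\otimes W_i$. They form a cycle in $\prod_iX_{-i}\otimes W_i$, which is the required map $W^\vee\to X$. ∎

**Proposition 1.9.** *Every weakly flat complex is equivalent in $\mathcal P(A)$ to a complex of free modules. The category $\operatorname{Ho}\mathcal K(A)$ is the homotopy category of complexes of projective $A$-modules.*

**Proof.** Put $Y^0=X$. Given a weakly flat $Y^n$, Lemma 1.8 provides a map to $Y^n$ from a sum of shifts of complexes $W^\vee$, which is surjective on $H_*(-\otimes N)$ for every finitely presented $N$. Let $Y^{n+1}$ be its cone. The union $Y$ of the $Y^n$ is zero in $\mathcal P(A)$, and $Y/X$ is a complex of free modules. Hence $X\simeq(Y/X)[-1]$.

The second assertion follows because the homotopy category of complexes of pure projective modules maps equivalently to $\operatorname{Ho}\mathcal P(A)$, see [24, 27]. ∎

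**Remark 1.10.** Let $A$ be finitely generated over a field. Tensoring with a dualising complex is an equivalence from the homotopy category of projectives to that of injectives [16]. The latter is compactly generated, with compact objects the bounded derived category of finitely generated modules [17]. This is the identification $\mathcal K(A)\simeq\mathrm{IndCoh}(\operatorname{Spec}A)$ used in Theorem 2.

## 2. Descent

Denote by $\mathcal D^-(A)\subset\mathcal D(A)$ the subcategory of *right bounded* objects, those with $H_i=0$ for $i\ll0$, and by $\mathrm{Perf}(A)$ that of perfect complexes.

**Theorem 2.1.** *The functors $\mathcal P$, $\mathcal K$, $\mathcal D^-$ and $\mathrm{Perf}$ are stacks for the pure topology. For a cosimplicial pure hypercover $A\to B^\bullet$, base change identifies the full subcategory of those $X\in\mathcal K(A)$ for which $X_{B^0}$ is K-flat with $\mathrm{Desc}(B^\bullet)$.*

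### 2.1 Pure derived categories

Call a coaugmented (semi)cosimplicial object $X^{-1}\to X^\bullet$ of $\mathcal P(A)$ *purely exact* if the complex
$$0\to H_n(X^{-1}\otimes N)\to H_n(X^0\otimes N)\to H_n(X^1\otimes N)\to\cdots$$
is exact for all $n$ and all modules $N$. Base change preserves this condition.

**Lemma 2.2.** *Let $X^\bullet$ be a (semi)cosimplicial object of $\mathcal P(A)$ with $H^s(H_n(X^\bullet\otimes N))=0$ for all $s>0$, all $n$ and all $N$. A coaugmentation of $X^\bullet$ is a limit diagram if and only if it is purely exact.*

**Proof.** For $N$ finitely presented, the exact functor $-\otimes N:\mathcal P(A)\to\mathcal D(\mathbb Z)$ preserves products, and hence all limits. The Bousfield–Kan spectral sequence of $X^\bullet\otimes N$ is concentrated on the line $s=0$, so it converges completely and
$$H_n\big((\varprojlim X^\bullet)\otimes N\big)=H^0\big(H_n(X^\bullet\otimes N)\big).$$
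This extends to all $N$ by filtered colimits. The functors $H_n(-\otimes N)$ detect equivalences, and the lemma follows. ∎

**Proposition 2.3.** *The functor $\mathcal P$ is a stack.*

**Proof.** It clearly preserves finite products. Let $B^\bullet$ be the Amitsur complex of a pure map $A\to B$. By the dual of [20, Corollary 4.7.5.3], the functor $\mathcal P(A)\to\varprojlim\mathcal P(B^\bullet)$ is an equivalence provided that:

1. the coface functors $d^0$ have right adjoints, which satisfy the Beck–Chevalley condition with respect to all maps of the augmented simplex category,
2. the functor $\mathcal P(A)\to\mathcal P(B)$ is conservative,
3. this functor preserves the limits of those cosimplicial objects whose image is split.

The right adjoints in (1) are restrictions of scalars. The relevant squares of rings are pushouts and no functor needs to be derived, so the Beck–Chevalley maps are isomorphisms of complexes. Condition (2) is Lemma 1.2 for $T=H_n(X\otimes-)$.

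For (3), suppose that $X^\bullet_B$ is split. For $s>0$, the finitary functor $N\mapsto H^s(H_n(X^\bullet\otimes N))$ vanishes on $B$-modules, hence on all modules by Lemma 1.2. By Lemma 2.2 the limit diagram of $X^\bullet$ is purely exact. So is its base change, which is therefore a limit diagram. Thus $\mathcal P$ is a sheaf.

Now let $A\to B^\bullet$ be any pure hypercover. By Lemma 1.4, each $X\to X\otimes B^\bullet$ is purely exact, hence a limit diagram. It follows by adjunction that $\mathcal P(A)\to\varprojlim\mathcal P(B^\bullet)$ is fully faithful.

For essential surjectivity, it suffices to show that the sheaf of spaces $\mathcal P^\simeq$ is hypercomplete. We have just seen that the sheaf of paths between any two of its sections is hypercomplete. Since hypercompletion is left exact, the map from $\mathcal P^\simeq$ to its hypercompletion is a monomorphism. It is also $\infty$-connective [19, §6.5.2], and hence an equivalence. ∎

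### 2.2 Local conditions

**Lemma 2.4.** *Let $A\to B$ be pure and $X\in\mathcal P(A)$. If $X_B$ lies in $\mathcal K(B)$, then $X$ lies in $\mathcal K(A)$. The same holds for $\mathcal D^-$.*

**Proof.** The first argument adapts a lemma of Olivier [1, §2]. Let $C=(M'\to M\to M'')$ be a short exact sequence. For a module $V$, consider the short exact sequence
$$C(V)=\big(\operatorname{im}(M'\otimes V\to M\otimes V)\to M\otimes V\to M''\otimes V\big).$$
The functor $V\mapsto H_n(X\otimes C(V))$ is finitary. It vanishes at $B$, since $X\otimes_AC(B)=X_B\otimes_BC(B)$. Hence it vanishes at $A$, and $C(A)=C$.

Suppose next that $X_B$ is K-flat and has no homology in negative degrees. Then $X$ is weakly flat, and $H_i(X\otimes N)\subset H_i(X_B\otimes_BN_B)=0$ for all $i<0$ and all $N$. Let $F\to N$ be a free resolution with syzygies $N_j$. By weak flatness, the obstruction to lifting a class in $H_n(X\otimes N)$ to $X\otimes(F_{j-1}\to\cdots\to F_0)$ lies in $H_{n-j}(X\otimes N_j)$. This group is zero for $j>n$, so $X$ is K-flat by Lemma 1.6. ∎

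**Proof of Theorem 2.1.** A full subfunctor of a stack which is defined by a local condition is a stack. Proposition 2.3 and Lemma 2.4 thus treat $\mathcal P$, $\mathcal K$ and $\mathcal D^-$. Perfect complexes are the dualisable objects of $\mathcal D^-$, and an object of a limit of symmetric monoidal $\infty$-categories is dualisable if its components are [20, Proposition 4.6.1.11].

Finally, strictification [4] gives $\mathrm{Desc}(B^\bullet)\simeq\varprojlim\mathcal D(B^\bullet)$. By Lemma 1.6, this is the full subcategory of $\varprojlim\mathcal K(B^\bullet)\simeq\mathcal K(A)$ spanned by the objects that become K-flat over every $B^n$. It is enough to require this over $B^0$. ∎

**Remark 2.5.** If $A\to B$ is faithfully flat and $X_B$ is K-flat, then $X$ is K-flat. Indeed, $(X\otimes C)_B=X_B\otimes_BC_B$ is acyclic whenever $C$ is. Theorem 2.1 therefore contains flat hyperdescent for $\mathcal D$.

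We are interested in the opposite extreme.

**Definition 2.6.** A ring map $A\to B$ is *regularising* if $X_B$ is K-flat for every $X\in\mathcal K(A)$.

**Corollary 2.7.** *The stack associated to $\mathcal D$ is the full subfunctor of $\mathcal K$ consisting of the complexes that become K-flat after some pure base change in $\mathcal A$. If $A\to B$ is pure and regularising, then its Amitsur complex satisfies $\mathrm{Desc}(B^\bullet)\simeq\mathcal K(A)$.*

**Proof.** Sheafification is left exact, and is computed on the presheaves of spaces $\mathsf{Fun}([n],-)^\simeq$. The sheaf associated to a full subfunctor of the stack $\mathcal K$ therefore consists of the objects that lie in it locally, and this sheaf is a stack. The last claim is contained in Theorem 2.1. ∎

## 3. Regularising maps

By Corollary 2.7 and Remark 1.10, Theorem 2 follows from the next statement.

**Theorem 3.1.** *Every finitely generated algebra $A$ over a field $k$ admits a pure regularising map to a finitely generated $k$-algebra $B$. In positive characteristic, $B$ can be chosen finite over $A$.*

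### 3.1 A Hochschild criterion

Let $k$ be a field, and let $\Lambda$ be either $k$ or $k[u]$. Let $R$ be a flat $\Lambda$-algebra and $A\to R$ a map of $k$-algebras. Put $\Omega_{R/\Lambda}=\ker(R\otimes_\Lambda R\to R)$, and let $\Omega^n=\Omega^n_{R/\Lambda}$ be the $n$-th tensor power over $R$ of this bimodule. Truncating the normalised bar resolution [10] gives an exact sequence of bimodules
$$0\to\Omega^n\to\Omega^{n-1}\otimes_\Lambda R\to\cdots\to R\otimes_\Lambda R\to R\to0.\tag{3.1}$$
It splits as a sequence of left, or of right, $R$-modules. In particular, $\Omega^n$ is flat over $\Lambda$, and its formation commutes with base change in $\Lambda$.

Write $HH^*(A,-)=\operatorname{Ext}^*_{A\otimes_kA}(A,-)$. The derivation $a\mapsto a\otimes1-1\otimes a$ defines a class $\beta\in HH^1(A,\Omega^1)$. Up to sign, its cup power $\beta^n\in HH^n(A,\Omega^n)$ is the restriction to $A$ of the class of (3.1).

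We say that a map of $k$-algebras $A\to R$ has *finite Hochschild dimension* if, taking $\Lambda=k$, we have $\beta^n=0$ for some $n$. This holds if, for some $n$, the restriction $HH^n(R,-)\to HH^n(A,-)$ is zero. The property passes to any composite $A\to R\to R'$, by naturality of $\beta$.

**Lemma 3.2.** *Let $B$ be an $R$-algebra. If $\beta^n$ maps to zero in $HH^n(A,\Omega^n\otimes_RB)$, then $A\to B$ is regularising. In particular, a map of finite Hochschild dimension is regularising.*

**Proof.** Tensoring (3.1) with $B$ on the right gives an exact sequence
$$0\to\Omega^n\otimes_RB\to G_{n-1}\to\cdots\to G_0\to B\to0,\qquad G_i=\Omega^i\otimes_\Lambda B.$$
The complex $\mathrm{Bar}(A)\otimes_AB$ is a free resolution of $B$ over $A\otimes_kB$. The hypothesis thus says that the class of this sequence over $A\otimes_kB$ is zero. Hence there is a map of complexes $\mathrm{Bar}(A)\otimes_AB\to G$ compatible with the augmentations to $B$. It factors through the bounded complex $Z=\tau_{\le n}(\mathrm{Bar}(A)\otimes_AB)$.

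Let $X$ be a complex of free $A$-modules. By Proposition 1.9 it suffices to treat these. The map $Z\to B$ is a homotopy equivalence of complexes of right $B$-modules. So $Z\otimes_BN\to N$ is a quasi-isomorphism of bounded complexes for each $B$-module $N$, and $X\otimes_AZ\to X_B$ is a pure quasi-isomorphism over $B$.

It follows that $X_B$ is a retract of $X\otimes_AG$ in $\mathcal P(B)$. The latter is a finite extension of shifts of the complexes $(X\otimes_A\Omega^i)\otimes_\Lambda B$. Each $X\otimes_A\Omega^i$ is a complex of flat modules over the ring $\Lambda$, which has finite global dimension. It is therefore K-flat over $\Lambda$, and its base change to $B$ is K-flat. ∎

### 3.2 Positive characteristic

The following construction allows one to disregard nilpotent elements without losing purity.

**Lemma 3.3.** *Let $A\to A'$ be a pure map of $k$-algebras, and $\mathfrak n\subset A'$ an ideal with $\mathfrak n^\nu=0$. Assume that $A\to A'/\mathfrak n$ has finite Hochschild dimension. Put*
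$$R=\bigoplus_{j\in\mathbb Z}\mathfrak n^ju^{-j}\subset A'[u,u^{-1}],\qquad B=R/u^\nu R,$$
*where $\mathfrak n^j=A'$ for $j\le0$. Then $A\to B$ is pure and regularising.*

**Proof.** The ring $B$ is graded, and its part of degree zero is $A'/\mathfrak n^\nu=A'$. Hence $A'\to B$ splits, and $A\to B$ is pure.

The ring $R$ is torsion-free, hence flat, over $\Lambda=k[u]$. There is thus an exact sequence
$$0\to\Omega^n_{R/\Lambda}\xrightarrow{\,u\,}\Omega^n_{R/\Lambda}\to\Omega^n_{(R/u)/k}\to0.$$
The map $A\to R/u$ factors through $A'/\mathfrak n$, so it has finite Hochschild dimension. For some $n$ we can therefore write $\beta^n=u\,c$ with $c\in HH^n(A,\Omega^n_{R/\Lambda})$. The cup product is $\Lambda$-bilinear, so $\beta^{n\nu}=u^\nu c^\nu$. This class vanishes after tensoring the coefficients with $B$, and Lemma 3.2 applies. ∎

That high powers of Frobenius annihilate homological invariants is familiar from local algebra [2]. We use a global form of this principle.

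**Proposition 3.4.** *Theorem 3.1 holds when $k$ is perfect of characteristic $p$.*

**Proof.** Write $A=S/I$ with $S=k[x_1,\dots,x_d]$. For a power $q$ of $p$, consider the $k$-algebras
$$A'=S^{1/q}/IS^{1/q},\qquad A^{1/q}=S^{1/q}/I^{1/q}.$$
The map $A\to A'$ is finite and free of positive rank, and $A^{1/q}$ is the quotient of $A'$ by a nilpotent ideal. The algebra $B$ of Lemma 3.3 is finite over $A'$, since it has finitely many nonzero graded pieces. It remains to choose $q$ so that $A\to A^{1/q}$ has finite Hochschild dimension.

Put $C=A\otimes_kA$ and $\delta_i=x_i\otimes1-1\otimes x_i$. As $C$ is Noetherian, the Koszul complexes on $\delta_1^t,\dots,\delta_d^t$ and the quotients $C/(\delta_1^t,\dots,\delta_d^t)$ define isomorphic pro-objects of the derived category of $C$, by [26, Tag 0921]. So for large $q$ the map
$$C/(\delta_1^q,\dots,\delta_d^q)\to C/(\delta_1,\dots,\delta_d)$$
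factors, in the derived category, through a complex of free modules in degrees $0,\dots,d$.

Transport this statement along the ring isomorphism $C\cong C'=A^{1/q}\otimes_kA^{1/q}$ given by $q$-th roots. The displayed map becomes the multiplication $A^{1/q}\otimes_AA^{1/q}\to A^{1/q}$. Restriction in Hochschild cohomology is the composite
$$\operatorname{Ext}^n_{C'}(A^{1/q},-)\to\operatorname{Ext}^n_{C'}(A^{1/q}\otimes_AA^{1/q},-)\to\operatorname{Ext}^n_C(A,-),$$
and the first arrow is zero for $n>d$. ∎

### 3.3 Characteristic zero

Here purity comes from the Reynolds operator, as it does in [14].

**Lemma 3.5.** *Let $A$ be a $\mathbb Q$-algebra, and $\alpha,\mu,\gamma$ matrices over $A$ with $\alpha\mu=0$ and $\mu\gamma=0$, where $\mu$ has size $a\times c$. Let $U$ and $V$ be matrices of indeterminates of sizes $a\times c$ and $c\times c$. Then*
$$A\to A[U,V]/(UV-\mu,\ \alpha U,\ V\gamma)$$
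*has an $A$-linear retraction.*

**Proof.** Let $GL_c$ act by $(U,V)\mapsto(Ug^{-1},gV)$. The first fundamental theorem [29] says that the invariants of any number of row and column vectors are generated by their pairings. Thus the invariants in $\mathbb Q[U,V]$ are generated by the entries of $w=UV$. These entries are algebraically independent, as one sees by setting $V=1$. Let $\rho:\mathbb Q[U,V]\to\mathbb Q[w]$ be the Reynolds operator. It is $\mathbb Q[w]$-linear.

We claim that for each $f\in\mathbb Q[U,V]$ there are matrices $h,h'$ over $\mathbb Q[w]$ with
$$\rho(fU)=wh,\qquad\rho(fV)=h'w.$$
Introduce a row $\lambda$ of new indeterminates, transforming like the rows of $U$. The Reynolds operator sends $f\lambda_j$ to an invariant that is linear in $\lambda$, hence of the form $\sum_l(\lambda V)_l\,h_{lj}$ with $h_{lj}\in\mathbb Q[w]$. Substituting a row of $U$ for $\lambda$ is equivariant, so it commutes with the Reynolds operators. This gives the first formula, and the second is symmetric.

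Extend $\rho$ to an $A$-linear map $A[U,V]\to A[w]$ and compose it with $w\mapsto\mu$. The composite sends $1$ to $1$ and kills the entries of $f(UV-\mu)$. It sends $f\alpha U$ to $\alpha\mu\,h(\mu)=0$ and $fV\gamma$ to $h'(\mu)\,\mu\gamma=0$. It therefore induces the retraction. ∎

**Proposition 3.6.** *Every $\mathbb Q$-algebra $A$ admits a pure regularising map $A\to B$.*

**Proof.** Let $B$ be the tensor product over $A$ of the algebras of Lemma 3.5, for all triples $(\alpha,\mu,\gamma)$. It is pure over $A$.

Let $X\in\mathcal K(A)$, and let $F\to N$ be a free resolution of a $B$-module. By Lemma 1.6, it suffices to lift each cycle $z$ of $X\otimes_AN$ to a cycle of $X\otimes_AF$. After a shift, $z$ has degree zero. It comes from a cycle with coefficients in a finitely presented $A$-module. By Lemma 1.8, we may then assume that $X=W^\vee$ with $W$ of finite type, so that $z$ is a chain map $W_B\to N$.

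Apply the definition of $B$ to the differentials $(\partial_1,\partial_2,\partial_3)$ of $W$. Over $B$ we have $\partial_2=UV$, with $\partial_1U=0$ and $V\partial_3=0$. Hence $z$ factors through the chain map with components $(V,1,1)$ from $W_B$ to the bounded complex
$$Q=\big(B^c\xrightarrow{\,U\,}(W_1)_B\xrightarrow{\,\partial_1\,}(W_0)_B\big).$$
Lift $Q\to N$ to $F$. The composite $W_B\to F$ vanishes in degrees above two, so it is a cycle of $W^\vee\otimes_AF$ lifting $z$. ∎

**Proposition 3.7.** *Theorem 3.1 holds when $k$ has characteristic zero.*

**Proof.** Take $A\to B$ as in Proposition 3.6. For an object $M$ of the bounded derived category of finitely generated $A\otimes_kA$-modules, let $W_M$ be a right bounded resolution by finitely generated free modules. The objects $M$ for which $W_M^\vee$ becomes K-flat over $B\otimes_kB$ form a thick subcategory.

This subcategory contains $M_1\otimes_kM_2$ for all finitely generated $A$-modules $M_1$ and $M_2$, since $A\to B$ is regularising and tensor products of K-flat complexes are K-flat. Over a perfect field, such external products generate the whole bounded derived category as a thick subcategory [18, §6]. So the subcategory contains the diagonal bimodule $A$.

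By Lemma 1.7, the map $W_A\otimes_{A\otimes A}(B\otimes_kB)\to B$ lifts to the bar resolution of $B$ by a chain map that vanishes in large degrees. Thus $HH^n(B,-)\to HH^n(A,-)$ is zero for some $n$, and $\beta^n=0$ in $HH^n(A,\Omega^n_{B/k})$.

The functor $HH^n(A,-)$ commutes with filtered colimits, because $A\otimes_kA$ is Noetherian. Hence $A\to B'$ has finite Hochschild dimension for some finitely generated $A$-subalgebra $B'\subset B$. This map is pure, and it is regularising by Lemma 3.2. ∎

### 3.4 Finishing the proof

**Proof of Theorem 3.1.** Only imperfect fields remain. Let $\bar k$ be the perfect closure of $k$, and apply Proposition 3.4 to $A\otimes_k\bar k$. The resulting algebra $B$ is pure and regularising over $A$. It has the form $B'\otimes_{k'}\bar k$, where $k'/k$ is finite and $B'$ is a finite $A\otimes_kk'$-algebra. Then $A\to B'$ is pure. It is regularising by Remark 2.5, since $B'\to B$ is faithfully flat. ∎

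**Example 3.8.** Any map to a ring of finite global dimension is regularising. So if a linearly reductive group $G$ acts on a smooth affine variety $Y$, the descent data for complexes on the ordinary Čech nerve of $Y\to Y/\!/G$ form the category $\mathrm{IndCoh}(Y/\!/G)$.

**Corollary 3.9.** *A finitely generated algebra $A$ over a field is regular if and only if the Amitsur complex of every pure map of finite type out of $A$ satisfies descent.*

**Proof.** If $A$ is regular, then $\mathcal K(A)=\mathcal D(A)$ and Theorem 2.1 applies. Conversely, descent along the map of Theorem 3.1 forces $\mathcal K(A)=\mathcal D(A)$. Let $W$ be a resolution of finite type of a finitely generated module $N$. By Lemma 1.7, the identity of $N$ lifts to an endomorphism of $W$ that vanishes in large degrees. Hence $N$ has finite projective dimension. ∎

## 4. Arbitrary rings

**Theorem 4.1.** *Let $k$ be a ring and $\mathcal A$ the category of all $k$-algebras. The inclusion $\mathcal D\subset\mathcal K$ exhibits $\mathcal K$ as the stack associated to $\mathcal D$ if and only if $k$ is a $\mathbb Q$-algebra.*

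One direction is Proposition 3.6 together with Corollary 2.7. For the other, we need an obstruction to K-flatness that survives pure base change. Fix a prime $p$.

### 4.1 The obstruction

We use the following results of Friedlander and Suslin [11, Theorem 4.5 and Corollary 3.13]. Let $q=p^r$, and let $I^{(r)}$ be the $r$-th Frobenius twist, viewed as a strict polynomial functor over $\mathbb F_p$. Then $\operatorname{Ext}^m(I^{(r)},I^{(r)})\neq0$ for every even $m$ with $0\le m<2q$. Evaluation at $V=\mathbb F_p^q$ identifies this group with $\operatorname{Ext}^m_{GL_q}(V^{(r)},V^{(r)})$.

For each even $m>0$, choose such an $r$ and an exact sequence
$$0\to I^{(r)}\to G_1\to\cdots\to G_m\to I^{(r)}\to0\tag{4.1}$$
representing a nonzero class. Strict polynomial functors act on vector bundles over $\mathbb F_p$-schemes, compatibly with pullback, and (4.1) remains exact on each bundle. The functor $I^{(r)}$ acts as the pullback $\Phi$ along the $r$-th power of the absolute Frobenius.

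Let $W$ be a complex of vector bundles in nonnegative degrees. Apply (4.1) to the corresponding simplicial bundle, and normalise. Since $\Phi$ is additive, we get an exact sequence of complexes with both ends equal to $\Phi W$. It defines maps in the derived category
$$e_m(W):\Phi W\to\Phi W[m],\qquad o_m(W):\Phi W\to\Phi H_0(W)[m],$$
the second being the first followed by the augmentation. Both are natural in $W$ and compatible with base change.

**Lemma 4.2.** *Let $W$ be a complex of finite type over an $\mathbb F_p$-algebra $A$. If $W_B^\vee$ is K-flat for some pure map $A\to B$, then $o_m(W)=0$ for all large even $m$.*

**Proof.** By Lemma 1.7, the augmentation $W_B\to H_0(W_B)$ factors through a complex of finite type $Q$ concentrated in degrees at most $t$, for some $t$. By naturality of $e_m$, the map $o_m(W_B)$ factors through a map $\Phi Q\to\Phi H_0(W_B)[m]$. Any such map is zero for $m>t$.

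On the other hand, $o_m(W_B)$ is the image of $o_m(W)$ under $T(A)\to T(B)$, where
$$T(M)=H^m\big(\operatorname{Hom}_A(\Phi W,\Phi H_0(W))\otimes M\big).$$
This map is injective by Lemma 1.2. ∎

### 4.2 The counterexample

We want a single complex of finite type with infinitely many nonzero obstructions. This requires control over the ranks.

**Proposition 4.3.** *For every even $m>0$ there are an $\mathbb F_p$-algebra $A$ and a complex $W$ of finite type over $A$ such that $o_m(W)\ne0$ and $\operatorname{rank}W_j\le2j+1$ for all $j<m$.*

**Proof.** *Step 1: a vector bundle.* Put $c=q+m+1$. Let $\mathbb M$ be the affine space of $q\times c$ matrices, and $\mathbb M^\circ$ the open set of matrices of rank $q$. It is a $GL_q$-torsor over a Grassmannian $Y$. Let $E$ be the bundle on $Y$ associated to $V$.

The complement of $\mathbb M^\circ$ has codimension $m+2$. Hence $H^0(\mathbb M^\circ,\mathcal O)=\mathcal O(\mathbb M)$, and $H^i(\mathbb M^\circ,\mathcal O)=0$ for $0<i\le m$. Consequently,
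$$\operatorname{Ext}^m_Y(\Phi E,\Phi E)=H^m\big(GL_q,\operatorname{End}(V^{(r)})\otimes\mathcal O(\mathbb M)\big).$$
The constants are an equivariant direct summand of $\mathcal O(\mathbb M)$, so $e_m(E)\ne0$.

The Plücker coordinate ring $A_0$ of $Y$ is a Cohen–Macaulay domain [7] of dimension greater than $m$. The complement $U_0$ of the vertex in $\operatorname{Spec}A_0$ is a $\mathbb G_m$-torsor over $Y$. It is therefore smooth, and pullback to $U_0$ is injective on the cohomology of vector bundles. We keep the name $E$ for the pullback, and extend it to a finitely generated $A_0$-module $L_0$.

*Step 2: a module of large codimension.* Put $s=2m+1$ and
$$A=A_0[y_1,\dots,y_s],\qquad L=L_0\otimes_{A_0}A/(y_1,\dots,y_s).$$
Let $U\subset\operatorname{Spec}A$ be the preimage of $U_0$, and $F$ a resolution of $L$ of finite type. We shall adjoin finitely many further indeterminates $t$ to $A$ without changing the notation. The following properties hold regardless of their number.

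(a) The ring $A$ is a Cohen–Macaulay domain, and $U$ is smooth and contains all primes of height at most $m$.

(b) One has $\operatorname{Ext}^j_A(L,A)=0$ for $j<s$.

(c) The restriction of $e_m(F)$ to $U$ is nonzero.

Only (c) needs an argument. By naturality, the composite of $e_m(F)|_U$ with $\Phi E_U\to\Phi L|_U$ is the nonzero element $e_m(E)\otimes1$ of
$$\operatorname{Ext}^m_U(\Phi E_U,\Phi L)=\operatorname{Ext}^m_{U_0}(\Phi E,\Phi E)\otimes\mathbb F_p[y,t]/(y_1^q,\dots,y_s^q).$$

*Step 3: reducing the ranks.* This is a generic version of a construction of Bruns [6]. Say that a finitely generated module $M$ satisfies $(S_j)$ if $\operatorname{depth}M_{\mathfrak p}\ge\min(j,\operatorname{ht}\mathfrak p)$ for all primes $\mathfrak p$. For $j\le m$, such a module is free at all primes of height at most $j$, by (a) and the Auslander–Buchsbaum formula.

Start with $W_i=F_i$ for $i\ge m$. This is a resolution of an $m$-th syzygy, which satisfies $(S_m)$. Suppose by descending induction that $\cdots\to W_{j+1}\to W_j$ resolves a module $M_j$ satisfying $(S_j)$.

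If $\operatorname{rank}M_j>j$, choose a basis $w_0,\dots,w_g$ of $W_j$, adjoin indeterminates $t_1,\dots,t_g$, and put $w=w_0+\sum t_iw_i$. Over a point where $M_j$ is free, the image of $w$ in $M_j$ vanishes on a subset of the fibre that is empty or has codimension $\operatorname{rank}M_j$. This image therefore vanishes at no prime of height at most $j$. In particular, $Aw\to M_j$ is injective.

Replacing $W_j$ by the free module $W_j/Aw$ now gives a resolution of $M_j/Aw$. This module is free at primes of height at most $j$, and has depth at least $j$ at the other primes. So it satisfies $(S_j)$, and its rank is smaller. Repeating, we arrange that $\operatorname{rank}M_j\le j$.

If $j>0$, choose a finitely generated free module $W_{j-1}$ and a surjection $W_{j-1}^\vee\to M_j^\vee$. The resulting map $M_j\to W_{j-1}$ is split injective at primes of height at most $j$. It is injective, since $M_j$ is torsion-free. Its cokernel $M_{j-1}$ is free at those primes and has depth at least $j-1$ at the others, so it satisfies $(S_{j-1})$.

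The induction ends with a resolution $W$ of finite type such that
$$\operatorname{rank}W_j=\operatorname{rank}M_j+\operatorname{rank}M_{j+1}\le2j+1\qquad\text{for }j<m.$$

*Step 4: the obstruction survives.* The identities in degrees above $m$ and the projection $F_m\to W_m$ extend, by (b), to a chain map $f:F\to W$. Its cone $K$ is homotopy equivalent to a complex of finitely generated free modules in degrees $0,\dots,m+1$.

Restrict to $U$, where Frobenius is flat. Then $\Phi F$ and $\Phi W$ are resolutions, and $o_m(W)$ is identified with $e_m(W)$. The sheaf $\Phi L$ is supported in codimension $s$, so $\operatorname{Ext}^j_U(\Phi L,\mathcal O)=0$ for $j\le2m$. It follows that there are no nonzero maps $\Phi F\to\Phi K[m-1]$ in the derived category of $U$. Composition with $\Phi f[m]$ is thus injective on maps $\Phi F\to\Phi F[m]$. By (c),
$$e_m(W)\circ\Phi f=\Phi f[m]\circ e_m(F)\neq0$$
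on $U$. Hence $o_m(W)\ne0$. ∎

**Proof of Theorem 4.1.** For each even $m>0$, take a ring $A_m$ and a complex $W^{(m)}$ from Proposition 4.3. For fixed $j$, the ranks of the modules $W_j^{(m)}$ are bounded as $m$ varies. Adding free summands with zero differential, we may assume that they do not depend on $m$. By naturality, we still have $o_m(W^{(m)})\ne0$.

The matrices of the complexes $W^{(m)}$ now assemble into a complex $W$ of finite type over $A=\prod_mA_m$, whose base change to $A_m$ is $W^{(m)}$. Thus $o_m(W)\neq0$ for every even $m>0$. By Lemma 4.2, no pure base change makes $W^\vee$ K-flat.

If $k$ is not a $\mathbb Q$-algebra, it maps to a field $\kappa$ of some characteristic $p>0$. Perform the construction for this $p$. The $k$-algebra $A\otimes_{\mathbb F_p}\kappa$ is pure over $A$, so the base change of $W^\vee$ to it is an object of $\mathcal K$ that is not locally K-flat. Corollary 2.7 concludes the proof. ∎
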